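\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
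\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf THE EXISTENCE OF INSTANTANEOUSLY GEOMETRIC\\[3mm]
MODULAR FLOWS FOR KLEIN-GORDON FIELDS:\\[3mm]
NORMAL STATES AND M{\O}LLER OPERATORS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jensen, Sorce and Speranza conjectured that the stress-energy tensor, integrated over a region of a Cauchy surface against a boost-like vector field, is the modular Hamiltonian of some state. We determine exactly when this is true for a Klein-Gordon field, for every smooth bounded region of every globally hyperbolic spacetime of dimension $d\geq2$. The state exists if and only if the classical Hamiltonian is coercive and generates a symmetry of the field equation to order $\lfloor (d-1)/2\rfloor$ along the region and to order $\lfloor d/2\rfloor$ at its boundary. The main part is the existence proof. We pull back a thermal state from a stationary model spacetime, and we prove that it is normal up to the entangling surface by means of a Euclidean M\o ller operator. For massive minimally coupled fields, this proves the conjecture in dimension two and, in dimension three, for regions of arbitrary shape in a time-symmetric slice with arbitrary boost-like lapse and zero shift. We conclude by comparing the criterion with the known examples.
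\end{abstract}

\tableofcontents

\section{Introduction}

Tomita-Takesaki theory assigns a one-parameter group of automorphisms, the \emph{modular flow}, to each faithful normal state on the von Neumann algebra of a spacetime region. Its generator, the \emph{modular Hamiltonian}, takes the place of the logarithm of a reduced density matrix. It is usually non-local, and it is rarely known. This paper is about the inverse problem: which local Hamiltonians are modular Hamiltonians?

\subsection{Geometric modular flows}

The classical examples come from symmetries. The modular flow of the vacuum is a boost in a wedge \cite{BW} and, for massless fields, a conformal flow in a double cone \cite{HL}. That of a Hartle-Hawking-Israel state is the Killing flow \cite{Sa,Ge}. Conversely, a modular flow which is geometric throughout a region must be a conformal symmetry \cite{So}, and most regions have none.

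Jensen, Sorce and Speranza \cite{JSS} proposed to require a geometric action \emph{at one instant only}. Let $B$ be a region of a Cauchy surface, with unit normal $\mathsf n$. Let $X$ be a vector field which is future directed on $B$ and agrees to first order, at $\partial B$, with a boost of unit surface gravity. Their \emph{geometric modular flow conjecture} \cite[Eq.~(2.6)]{JSS} says that
\begin{equation}\label{JSS}
2\pi\int_B T_{\mu\nu}X^\mu \mathsf n^\nu
\end{equation}
generates the modular flow of some state on the algebra of $B$. Their construction of type II algebras and of generalized entropy for general subregions rests on this assumption. States of this kind were constructed for two-dimensional conformal theories in \cite{CCCM}, where $X$ always extends to an exact symmetry. The general statement is listed as a conjecture in the recent survey \cite{Re}; see also \cite{SS}. We know of no earlier existence theorem for regions without a conformal symmetry.

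\subsection{Issues with the construction of the states}

For a linear field, \eqref{JSS} generates a linear flow on the Cauchy data in $B$, and the thermal state of that flow is a natural candidate. The problem is to decide whether it is \emph{normal} in the representation of a Hadamard state. There are two difficulties.

In the interior of $B$ the candidate is not Hadamard, and normality can really fail. Helfer \cite{He} showed that evolution along the unit normal of a Cauchy surface has no self-adjoint generator in a Hadamard representation unless the second fundamental form vanishes; see also \cite{TV}. At $\partial B$ the local temperature diverges and the Euclidean section of the flow is not smooth. The theorems on local quasi-equivalence \cite{Ve,JS} only reach compact subsets of $B$, while the constructions of \cite{Sa,Ge} need a smooth Killing horizon.

We borrow the idea of pulling back a state from a model, used by Moretti, Murro and Volpe for the Proca field \cite{MMV}. They identify the field algebra with that of a time-independent model through a M\o ller isomorphism. They build a state on the model by spectral calculus, and they control its two-point function by rewriting it as the \emph{energy} of an auxiliary configuration. Our proof runs as follows.
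\begin{itemize}
\item[1.] The model is obtained by freezing the field equation along $X$. The M\o ller isomorphism is the one in which the change of dynamics occurs suddenly, at $B$.
\item[2.] The thermal two-point function is the energy of a solution of an elliptic equation on a closed manifold. Here we use the Calder\'on projector method of G\'erard and Wrochna \cite{Ge,GW}, with non-smooth coefficients and a bent contour in complex time.
\item[3.] A Euclidean M\o ller operator relates that solution to the solution of a \emph{smooth} elliptic equation, and differs from the identity by a Hilbert-Schmidt term. Since two-point functions are energies, this controls their \emph{square roots}, which is what normality requires.
\end{itemize}

\subsection{Main results}

The precise definitions are in Section~\ref{sec:setup}. We consider the equation $(-\Box_g+V)\phi=0$, with $V$ smooth and real, on a globally hyperbolic spacetime of dimension $d\geq 2$. The region $B$ is bounded with smooth boundary $S$, and $\fM(B)$ is its von Neumann algebra in a Hadamard representation. On Cauchy data $(q,p)$ we allow all Hamiltonians
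\begin{equation}\label{H}
H(q,p)=\int_B\Big(\tfrac12N\big(p^2+|dq|_h^2\big)+p\,(Yq+w_0q)+\tfrac12Uq^2\Big)\vol_h
\end{equation}
which are \emph{boost-like} (Definition~\ref{def:H}). The canonical stress-energy tensor, with $X=N\mathsf n+Y$, gives $w_0=0$ and $U=NV$. The improvement terms of a non-minimal coupling only change $w_0$ and $U$. We set once and for all
\begin{equation}\label{jk}
j:=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad k:=\Big\lfloor\frac d2\Big\rfloor .
\end{equation}
We call $H$ \emph{stable} if it dominates a positive multiple of $\int_BN(p^2+|dq|^2+q^2)$. This always holds for the canonical Hamiltonian when $V>0$. We call $H$ \emph{almost stationary} if it is induced by a first-order operator $X+w$ which is a symmetry of the field equation to order $j$ on $B$ and to order $k$ on $S$ (Definition~\ref{def:as}).

\begin{theoremintro}[Theorem~\ref{thm:existence}]\label{intro1}
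Let $H$ be boost-like, stable and almost stationary. Then $2\pi H$ is the instantaneous modular Hamiltonian of a faithful normal quasifree state on $\fM(B)$.
\end{theoremintro}

No hypothesis can be weakened, even if one admits states which are not quasifree.

\begin{theoremintro}[Theorems~\ref{thm:nec} and~\ref{thm:stab}]\label{intro2}
Let $H$ be boost-like. If $2\pi H$ is the instantaneous modular Hamiltonian of a faithful normal semifinite weight on $\fM(B)$, then $H$ is almost stationary. If the weight is a state, then $H$ is also stable.
\end{theoremintro}

Almost stationarity is checked by a finite computation. Below, $K$ is the second fundamental form of the Cauchy surface.

\begin{theoremintro}[Section~\ref{sec:examples}]\label{intro3}
Let $H$ be boost-like and stable. A faithful normal state with instantaneous modular Hamiltonian $2\pi H$ exists
\begin{itemize}
\item[(1)] always, if $d=2$;
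\item[(2)] for $d=3$, if and only if $2NK+\cL_Yh=2(N\tr K+\dv Y-2w_0)h$ on $B$; in particular, for all $B$, $N$ and $U$ when $K$, $Y$ and $w_0$ vanish;
\item[(3)] for $d=4$ and vanishing $K$, $Y$ and $w_0$, if and only if $\Hess N+Uh=0$ at the points of $S$;
\item[(4)] for the unit ball in Minkowski spacetime, with $V=m^2>0$, $N=\frac12(1-|x|^2)$, $Y=0$, $w_0=0$ and $U=m^2N+\frac{d-2}2$, if and only if $d\leq7$.
\end{itemize}
\end{theoremintro}

Thus the conjecture holds in a large class of geometries without symmetry, although it does not hold without restrictions.

\subsection{Structure of the paper}

Section~\ref{sec:setup} contains the definitions and the results we quote. In Section~\ref{sec:tools} we prove two criteria for quasi-equivalence and a lemma on symbols. The stationary model and its thermal state are built in Section~\ref{sec:model}, and normality is proved in Section~\ref{sec:existence}. Section~\ref{sec:necessity} gives the converse. In Section~\ref{sec:examples} we make the criterion explicit, and Section~\ref{sec:concl} lists what remains open.

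\section{Mathematical setup}\label{sec:setup}

\subsection{Conventions and notation}

Throughout, $(\M,g)$ is a connected globally hyperbolic spacetime of dimension $d=n+1\geq2$ and signature $(-,+,\dots,+)$. We fix a smooth spacelike Cauchy surface $\Sigma$ and a compact domain $\overline B\subset\Sigma$, with interior $B$ and smooth boundary $S\neq\emptyset$. Near $\overline B$ we have Gaussian coordinates, $g=-dt^2+h_t$, and we put $K=\frac12\partial_th_t$. The function $\rho\in C^\infty(\overline B)$ is positive on $B$ and agrees to first order, at $S$, with the distance from $S$. The symbol $O(r^m)$ denotes a smooth object on $\M$ which vanishes to order $m$ on $S$. The integers \eqref{jk} satisfy
\begin{equation}\label{ineq}
j\leq k\leq j+1,\qquad 2j\leq n<2j+2,\qquad 2k\geq d-1 .
\end{equation}

We let the Klein-Gordon operator take values in densities:
\begin{equation}\label{P}
P=-\partial_\mu a^{\mu\nu}\partial_\nu+b,\qquad a=g^{-1}\vol_g,\quad b=V\vol_g .
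\end{equation}
The Cauchy data of $\phi$ are $f=(q,p)=(\phi,-a^{t\mu}\partial_\mu\phi)|_\Sigma$. The density $p$ is identified with a function by means of $\vol_h$ when convenient. We set
\[
\sigma(f,f')=\int_\Sigma(qp'-pq'),\qquad \fq(f,f')=i\sigma(\bar f,f').
\]
Let $\cD$ be the space of real smooth data with compact support in $B$. Let $\cH$ be the completion of its complexification $\cD_\CC$ in the norm $\|\cdot\|$ of $H^{1/2}(\Sigma)\oplus H^{-1/2}(\Sigma)$. Bounded sesquilinear forms on $\cH$ are identified with operators.

A \textbf{rescaling} $\phi=e^\vartheta\phi'$, with $\vartheta$ real, replaces $P$ by $e^\vartheta Pe^\vartheta$. This operator has the divergence form \eqref{P}, with coefficients $e^{2\vartheta}a$ and $e^\vartheta P(e^\vartheta)$. If $\vartheta$ is smooth near $\overline B$, the induced map on Cauchy data preserves $\sigma$, $\cD$ and the topology of $\cH$. We regard it as a change of variables.

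\subsection{Local Hamiltonians and their generators}

\begin{definition}\label{def:H}
Let $N,w_0,U$ be real functions and $Y$ a real vector field, all smooth on $\overline B$. The Hamiltonian \eqref{H} is \textbf{boost-like} if $N>|Y|_h$ on $B$ and
\[
N=\rho+O(\rho^2),\qquad Y=O(\rho^2),\qquad w_0=O(\rho).
\]
It is \textbf{stable} if $H(f)\geq c\int_B\rho\,(p^2+|dq|^2+q^2)\vol_h$ for some $c>0$ and all $f\in\cD$.
\end{definition}

From now on $H$ is boost-like. Its Hamiltonian vector field is
\[
A(q,p)=\big(Np+Yq+w_0q,\ \dv(N\nabla q+pY)-w_0p-Uq\big),\qquad \sigma(f,Af)=-2H(f).
\]
The equation $\dot f=Af$ is a wave equation for the metric $-N^2ds^2+h(dx+Yds,dx+Yds)$ on $\RR\times B$. Causal curves satisfy $|d\rho/ds|\leq C\rho$, so the slices of constant $s$ are Cauchy surfaces. Hence $A$ generates a group $T_s$ of symplectic maps of $\cD$.

Let $\cX=X+w$ be a real first-order operator, smooth near $\overline B$ in $\M$. Its \textbf{defect} is
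\[
Q:=(w-\cL_X)P+P\cX=-\partial_\mu\pi^{\mu\nu}\partial_\nu+\varpi ,
\]
where
\begin{equation}\label{defect}
\pi=-\cL_Xa+2wa,\qquad \varpi=-\cL_Xb+2wb-\partial_\mu(a^{\mu\nu}\partial_\nu w).
\end{equation}
If $P\phi=0$ then $P\cX\phi=Q\phi$, so $\cX$ is a symmetry when $Q=0$. We say that $Q$ \textbf{vanishes to order $m$} on a set if all derivatives of $\pi$ of order less than $m$, and of $\varpi$ of order less than $m-2$, vanish there. A rescaling changes $w$ into $w+X\vartheta$ and $Q$ into $e^\vartheta Qe^\vartheta$, so it preserves this property.

\begin{definition}\label{def:as}
We call $\cX$ a \textbf{generator} of $H$ if $\pi(dt,\cdot)=0$ on $B$ and, for every solution $\phi$ with data $f\in\cD$, the data of $\cX\phi$ are $Af$. We call $H$ \textbf{almost stationary} if it has a generator whose defect vanishes to order $j$ on $B$ and to order $k$ on $S$.
\end{definition}

In Gaussian coordinates write $X=X^t\partial_t+\vec X$, use capital letters for spatial indices, and omit the factor $\vol_g$. Then
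\begin{equation}\label{gauss}
\begin{gathered}
\pi^{tt}=-\partial_tX^t+X^t\tr K+\dv\vec X-2w,\qquad \pi^{tI}=\nabla^IX^t-\partial_tX^I,\\
\varpi=\partial_t^2w+\tr K\,\partial_tw-\Delta_hw+(2w-\dv_gX)V-XV,
\end{gathered}
\end{equation}
and, where $\pi^{tt}=0$,
\begin{equation}\label{tangential}
\pi^{IJ}=\big(2X^tK+\cL_{\vec X}h-2(\partial_tX^t)h\big)^{IJ}.
\end{equation}
Compute $\partial_t\cX\phi$ with the field equation. One finds that $\cX$ is a generator if and only if, on $B$,
\[
X=N\partial_t+Y,\qquad w=w_0,\qquad \partial_tw=NV-U,\qquad \pi(dt,\cdot)=0 .
\]
Every generator therefore satisfies
\begin{equation}\label{boost}
X=\rho\,\partial_t+t\,\partial_\rho+O(r^2),\qquad w=O(r),\qquad \pi=O(r),
\end{equation}
where $\partial_\rho$ is normal to $S$. By \eqref{gauss}, the equations $\pi(dt,\cdot)=0$ and $\varpi=0$ determine recursively the Taylor series of $X$ and $w$ in $t$. By Borel's lemma there is a generator for which they hold to infinite order along $\overline B$. We call it the \textbf{normal generator}.

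\subsection{The local algebra and its modular flows}

The Weyl algebra of $B$ is generated by unitaries $W(f)=e^{i\Phi(f)}$, $f\in\cD$, with $W(f)W(f')=e^{-i\sigma(f,f')/2}W(f+f')$. A quasifree state $\omega$ is determined by its \textbf{covariance} $\lambda(f,f')=\omega(\Phi(f)^*\Phi(f'))$. This is any non-negative form on $\cD_\CC$ such that
\begin{equation}\label{CCR}
\lambda(f,f')-\lambda(\bar f',\bar f)=\fq(f,f').
\end{equation}
Put $\|f\|_\lambda^2=\lambda(f,f)+\lambda(\bar f,\bar f)$. For bounded non-negative forms on $\cH$ we write $\lambda\sim\lambda'$ if $\sqrt\lambda-\sqrt{\lambda'}$ is Hilbert-Schmidt. This is an equivalence relation, and it implies that $\lambda-\lambda'$ is Hilbert-Schmidt.

\begin{theorem}[Araki-Yamagami \cite{AY2}]\label{thm:AY}
Let $\lambda,\lambda'$ be covariances, with $\|\cdot\|_\lambda$ equivalent to $\|\cdot\|$. The two states are quasi-equivalent if and only if $\|\cdot\|_{\lambda'}$ is equivalent to $\|\cdot\|$ and $\lambda\sim\lambda'$.
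\end{theorem}

A $2\times2$ matrix of classical pseudodifferential operators acting on Cauchy data has \textbf{weight} $m\in\mathbb Z$ if its entries have orders $\left(\begin{smallmatrix}m&m-1\\m+1&m\end{smallmatrix}\right)$. It has weight $m$ \emph{over $B$} if the terms of higher weight in its symbol vanish over $B$. Such a matrix, with compactly supported kernel, is Hilbert-Schmidt on $H^{1/2}\oplus H^{-1/2}$ exactly when it has weight less than $-n/2$. It is of trace class when it has weight less than $-n$. We write $\equiv$ for equality of full symbols.

In coordinates $(s,x)$ with spacelike slices, $P\phi=0$ reads $\partial_sf=\bA(s)f$, that is,
\begin{equation}\label{firstorder}
\dot q=-\frac{p+a^{sI}\partial_Iq}{a^{ss}},\qquad \dot p=\partial_I\big(a^{Is}\dot q+a^{IJ}\partial_Jq\big)-bq .
\end{equation}
The operator $\bA$ has weight $1$, and its principal symbol has two distinct eigenvalues $\Lambda_\pm$. In Gaussian coordinates, $\Lambda_\pm=\mp i|\xi|$.

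\begin{theorem}[\cite{GOW}, see also \cite{GeBook}]\label{thm:GOW}
The covariance of a quasifree Hadamard state on the slice $s$ has the form $\fq(f,c(s)f')$, where $c(s)$ is a smooth family of weight $0$ with
\[
c^2\equiv c,\qquad \partial_sc\equiv[\bA,c].
\]
The principal symbol of $c$ is the spectral projection of that of $\bA$ for $\Lambda_+$.
\end{theorem}

This statement is local, so finite propagation speed removes the bounded geometry assumption of \cite{GOW}. It is also unaffected by rescalings and by $s$-dependent changes of spatial coordinates.

We fix a quasifree Hadamard state $\omega$ on $\M$, with covariance $\lambda=\fq(\cdot,c\,\cdot)$ on $\Sigma$. By Theorem~\ref{thm:GOW}, $\|f\|_\lambda\leq C\|f\|$ for data supported in a compact neighbourhood of $\overline B$. By \eqref{CCR}, $|\fq(f,f')|\leq\|f\|_\lambda\|f'\|_\lambda$, and duality gives the reverse bound on $\cD_\CC$. So Theorem~\ref{thm:AY} applies to $\lambda$.

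The \textbf{local algebra} $\fM(B)$ is the von Neumann algebra generated by the Weyl algebra of $B$ in the GNS representation of the restriction of $\omega$. It does not depend on $\omega$, by \cite{Ve} or by Lemma~\ref{lem:psido} below. Let $\psi$ be a faithful normal semifinite weight on $\fM(B)$, with modular group $\alpha^\psi_t=\mathrm{Ad}\,\Delta_\psi^{it}$. We ask only for weak agreement with $H$, to first order, at one instant.

\begin{definition}\label{def:inst}
We call $2\pi H$ the \textbf{instantaneous modular Hamiltonian} of $\psi$ if
\[
\frac d{ds}\Big|_{s=0}\varrho\big(\alpha^\psi_{-s/2\pi}(W(f_s))\big)=0
\]
for every smooth curve $f_s$ in $\cD$ with $\dot f_0=Af_0$, and for every $\varrho$ in some $\alpha^\psi$-invariant set of normal functionals which separates the points of $\fM(B)$.
\end{definition}

\begin{lemma}\label{lem:integrate}
This holds if and only if $\alpha^\psi_t(W(f))=W(T_{2\pi t}f)$ for all $t\in\RR$ and $f\in\cD$.
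\end{lemma}

\begin{proof}
Assume Definition~\ref{def:inst}. By invariance of the set of functionals, $s\mapsto\varrho(\alpha^\psi_{-s/2\pi}(W(T_sf)))$ has zero derivative at every $s$. It is thus constant, which gives the formula. For the converse, use the functionals $\omega(W(f')\alpha_t^\psi(\cdot)W(f''))$. On Weyl operators they are explicit Gaussian functions, and the curve $T_{-s}f_s$ has zero derivative at $s=0$.
\end{proof}

\section{Quasi-equivalence and Hadamard projectors}\label{sec:tools}

\subsection{Two criteria for quasi-equivalence}

\begin{lemma}\label{lem:sqrt}
Let $\lambda_1,\lambda_2$ be bounded non-negative forms on $\cH$ such that
\[
\lambda_2(f,f)-\lambda_1(f,f)=\re\beta(f,f)+\beta_1(f,f).
\]
Suppose that the form $\beta_1$ is of trace class, and that $|\beta(f',f)|\leq\lambda_1(f',f')^{1/2}\|Zf\|$ for a Hilbert-Schmidt map $Z$ from $\cH$ to a Hilbert space. Then $\lambda_1\sim\lambda_2$.
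\end{lemma}

\begin{proof}
By the Riesz lemma, $\beta(f',f)=2(\sqrt{\lambda_1}f'|Z'f)$ for a linear $Z'$ with $\|Z'f\|\leq\|Zf\|$. So $Z'$ is Hilbert-Schmidt, and $\lambda_2-|\sqrt{\lambda_1}+Z'|^2$ is of trace class. The Powers-St\o rmer inequality $\|\sqrt R-\sqrt{R'}\|_2^2\leq\|R-R'\|_1$ for $R,R'\geq0$ \cite{PS} shows that $\sqrt{\lambda_2}-|\sqrt{\lambda_1}+Z'|$ is Hilbert-Schmidt. The inequality $\||R|-|R'|\|_2\leq\sqrt2\|R-R'\|_2$ for bounded $R,R'$ \cite{AY1} shows the same for $|\sqrt{\lambda_1}+Z'|-\sqrt{\lambda_1}$.
\end{proof}

\begin{lemma}\label{lem:psido}
Let $c'$ have weight $0$ on a neighbourhood of $\overline B$, with $c'^2\equiv c'$, and let $\lambda'=\fq(\cdot,c'\cdot)$ be non-negative on $\cD_\CC$. If $c'-c$ has weight $-j-1$ over $B$, then $\lambda\sim\lambda'$.
\end{lemma}

\begin{proof}
Discard, in local charts, the terms of higher weight in the symbol of $c'-c$. This gives an operator $\delta$ of weight $-j-1<-n/2$, with compactly supported kernel, such that $\delta\equiv c'-c$ over $B$. Since $c$ and $c'$ are idempotent at the level of symbols, all homogeneous terms of the symbol of
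\[
R=c'-c-(c\delta+\delta c+\delta^2)
\]
vanish over $B$. Summing them asymptotically with cutoffs in $\xi$ alone gives a left symbol which vanishes over $B$. Thus, on $\cD_\CC$, the form $\fq(\cdot,R\,\cdot)$ is given by a kernel which is smooth near $\overline B\times\overline B$. It is of trace class, and so is $\delta^2$. If $\delta^\dagger$ is the $\fq$-adjoint of $\delta$, we obtain
\[
\lambda'(f,f)-\lambda(f,f)=\re\lambda\big(f,(\delta+\delta^\dagger)f\big)+\text{trace class}.
\]
The form $\lambda$ is non-negative on all compactly supported data on $\Sigma$. The Cauchy-Schwarz inequality and Lemma~\ref{lem:sqrt} conclude the proof.
\end{proof}

\subsection{The defect and the Hadamard projector}

Let $e(s)$ be a smooth family of matrices of some fixed weight. Expand its symbol over $B$ in homogeneous terms and in Taylor series at $s=0$. To a term of weight $m$ containing $s^l$ we assign the \textbf{degree} $m-l$. The degree of $e$ is the largest degree of a term which is not identically zero. The sum $e^\sharp$ of the terms of that degree is a polynomial in $s$. To leading degree, composition is the matrix product. We say that $e^\sharp$ is \emph{off-diagonal} if it exchanges the two eigenspaces of the principal symbol of $\bA(0)$.

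\begin{lemma}\label{lem:degree}
If $e$ has finite degree $m$ and $e^\sharp$ is off-diagonal, then $\partial_se-[\bA,e]$ has degree exactly $m+1$. Its leading part is obtained by applying $\partial_s-(\Lambda_\mp-\Lambda_\pm)$ to the block of $e^\sharp$ which maps the $\Lambda_\pm$-eigenspace to the $\Lambda_\mp$-eigenspace.
\end{lemma}

\begin{proof}
The family $\bA$ has degree $1$, and its leading part is the principal symbol of $\bA(0)$. This gives the formula for the part of degree $m+1$. It is not zero, because $\partial_s-z$ is injective on polynomials for $z\neq0$.
\end{proof}

\begin{proposition}\label{prop:commutator}
Suppose that the normal generator satisfies $\pi=t^l\pi_l/l!+O(t^{l+1})$ along $B$, with $\pi_l$ not identically zero. Then $[c,A]$ has weight $-l$ over $B$. Its principal symbol is non-zero at every $(x,\xi)$ with $x\in\overline B$ and $\pi_l(x)(\xi,\xi)\neq0$.
\end{proposition}

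\begin{proof}
We use Gaussian coordinates. Let $\bB(t)$ be the differential operator which maps the data of a solution $\phi$ at time $t$ to those of $\cX\phi$, so that $\bB(0)=A$. From $P\cX\phi=Q\phi$ we get
\[
\partial_t\bB-[\bA,\bB]=\bQ,\qquad \bQ(q,p)=\big(0,-\partial_I\pi^{IJ}\partial_Jq\big)+O(t^\infty).
\]
Thus $\bQ$ has degree $1-l$ and leading part $\frac{t^l}{l!}\pi_l(\xi,\xi)G$, where $G(q,p)=(0,q)$. The derivation $\partial_t-[\bA,\cdot\,]$ annihilates $c$. Hence $e=(1-c)\bB c$ satisfies
\[
\partial_te-[\bA,e]\equiv(1-c)\bQ c .
\]
Let $c_0$ be the principal symbol of $c(0)$. The eigenvectors are $(1,\mp i|\xi|)$, so $(1-c_0)Gc_0\neq0$. By Lemma~\ref{lem:degree}, $e$ has degree $-l$. Inverting $\partial_t-2i|\xi|$ on polynomials, we find that $e(0)$ has weight $-l$ and principal symbol
\[
-(2i|\xi|)^{-l-1}\,\pi_l(\xi,\xi)\,(1-c_0)Gc_0 .
\]
The block $c\bB(1-c)$ is treated in the same way. Finally, $[c,A]\equiv cA(1-c)-(1-c)Ac$, and the formulas extend to $\overline B$ by continuity.
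\end{proof}

\section{The stationary model and the M\o ller isomorphism}\label{sec:model}

In this section and the next, $H$ is stable and $\cX$ is a generator whose defect vanishes to order $j$ on $B$ and to order $k$ on $S$.

\subsection{A normal form at the entangling surface}

The normal exponential map of $S$ gives coordinates $(x_+,x_-,y)\in\RR^2\times S$, with $x_\pm=\rho\pm t+O(r^2)$. At the points of $S$, the only non-zero components of $a$ are $a^{+-}$ and those tangent to $S$. Put $X_0=x_+\partial_+-x_-\partial_-$.

\begin{lemma}\label{lem:normal}
After a rescaling which is smooth near $\overline B$, and a change of coordinates of the form $\mathrm{id}+O(r^2)$, we have
\[
X=X_0+O(r^{k+1}),\qquad w=O(r^k),\qquad w|_B=0 .
\]
Let $a_0$ and $b_0$ be the Taylor polynomials of $a$ and $b$ in $x_\pm$, of degrees less than $k$ and $k-2$ respectively. Then $a_0$ and $b_0$ are invariant under $X_0$.
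\end{lemma}

\begin{proof}
We follow the Poincar\'e-Dulac procedure and show that no resonant term survives. Suppose that, for some $2\leq l\leq k$,
\[
X=X_0+Z+O(r^{l+1}),\qquad w=w'+O(r^l),
\]
where the components of $Z$ are homogeneous of degree $l$ in $x_\pm$ and $w'$ is homogeneous of degree $l-1$. For $l=2$ this is \eqref{boost}. The operator $\cL_{X_0}$ is diagonal on monomial tensors. The time-one flow of a field $Z'$ of degree $l$ changes $Z$ by $[Z',X_0]$. A rescaling with $\vartheta$ of degree $l-1$ changes $w'$ by $X_0\vartheta$. So we may assume that $Z$ and $w'$ are invariant. This means
\[
Z^\pm=x_\pm(x_+x_-)^m z_\pm(y)\ \ \text{if }l=2m+1,\qquad Z^y=(x_+x_-)^m z(y)\ \ \text{if }l=2m,
\]
with $m\geq1$ and all other components zero.

Since $l-1<k$, the part of $\pi$ of degree $l-1$ vanishes. Take its invariant component. The term $\cL_{X_0}a$ drops out, and \eqref{defect} shows that $\cL_Z(a|_S)$ and $2w'a|_S$ agree in degree $l-1$. The components $\pm\pm$ and $\pm y$ give $\partial_\mp Z^\pm=0$ and $\partial_\mp Z^y=0$. Hence $Z=0$, and then $w'=0$. This is the inductive step.

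Next, $w|_B/N$ is smooth on $\overline B$ and of order $\rho^{k-1}$. Extend it smoothly and rescale with $\vartheta=-t\,w|_B/N=O(r^k)$. This achieves $w|_B=0$ and keeps $w=O(r^k)$. Finally, \eqref{defect} gives $\cL_{X_0}a=O(r^k)$ and $\cL_{X_0}b=O(r^{k-2})$, and $\cL_{X_0}$ preserves degrees.
\end{proof}

We keep these variables until the end of Section~\ref{sec:existence}. On $\Sigma$, both $x_+$ and $x_-$ are defining functions of $S$, with the same differential on $S$. Changing $\rho$ at second order, we can therefore describe $\Sigma$, on both sides of $S$, by
\begin{equation}\label{slice}
x_\pm=\rho\,e^{\pm F(\rho,y)},\qquad F\text{ smooth},\quad F(0,y)=0 .
\end{equation}

\subsection{The frozen operator}

The flow of $X$ gives coordinates $(s,x)$ near the open set $B$. Solve $\partial_s\vartheta=-w$ there, with $\vartheta|_B=0$, and let $\tilde P=e^\vartheta Pe^\vartheta$ have coefficients $\tilde a,\tilde b$. Since $w|_B=0$, we have $\vartheta=O(s^2)$, and the Cauchy data on $B$ are unchanged. The \textbf{frozen operator} $\hat P$ on $\RR\times B$ has the $s$-independent coefficients
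\begin{equation}\label{frozen}
\hat a=\tilde a|_{s=0}=a|_B,\qquad \hat b=\tilde b|_{s=0}=(b+a^{ss}Xw)|_B .
\end{equation}
For $\tilde P$ the generator is $\partial_s$, and its defect has coefficients $-\partial_s\tilde a$ and $-\partial_s\tilde b$. Therefore
\begin{equation}\label{jets}
\tilde a-\hat a=O(s^{j+1}),\qquad \tilde b-\hat b=O(s^{\max(j-1,1)}).
\end{equation}
Moreover $\partial_s\tilde a^{s\mu}=0$ on $B$. So, at $s=0$, the data of $\partial_s\phi$ are the $s$-derivative of the data of $\phi$. It follows that $A$ is the operator \eqref{firstorder} of $\hat P$, and that $T_s$ is the time translation of $\hat P$. In particular,
\begin{equation}\label{energy}
2H(f)=\int_B\big(-\hat a^{ss}\dot q^2+\hat a^{IJ}\partial_Iq\,\partial_Jq+\hat bq^2\big),
\end{equation}
where $\dot q$ is the first component of $Af$. Since $H$ is boost-like, $-\hat a^{ss}$ is comparable to $\rho^{-1}$ and $\hat a^{IJ}$ to $\rho h^{IJ}$. Choosing $p$ so that $\dot q=0$, we see that stability gives
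\begin{equation}\label{coercive}
\int_B\big(\hat a^{IJ}\partial_Iq\,\partial_Jq+\hat bq^2\big)\geq c\int_B\rho\,(|dq|^2+q^2),\qquad q\in C_c^\infty(B).
\end{equation}

Matching Cauchy data on $B$ identifies the Weyl algebra of $\hat P$ on $\RR\times B$ with the Weyl algebra of $B$. This is the M\o ller $*$-isomorphism of \cite{MMV} with the interpolating cutoff replaced by a step function. Unlike its smooth version, it does not preserve the Hadamard condition in general.

\subsection{The thermal state and its pullback}

Let $\cK$ be the completion of $\cD_\CC$ for the energy product $(f|f')_\cK=\fq(f,iAf')$. Integration by parts gives $\int_Bq^2\leq C\int_B\rho(|dq|^2+q^2)$. Together with stability, this shows that the norm of $\cK$ is equivalent to the weighted norm of Definition~\ref{def:H}. The group $T_s$ extends to a unitary group $e^{-is\sH}$ on $\cK$. The invariant subspace $\cD_\CC$ is a core, on which $\sH=iA$.

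For $f\in\cD_\CC$, the functional $\fq(f,\cdot)$ is continuous on $\cK$. Write it as $(f^\flat|\cdot)_\cK$. Then $(f^\flat|\sH f')_\cK=(f|f')_\cK$ on the core. So $\sH f^\flat=f$, and $f^\flat$ lies in the domain of every power of $\sH$. Define
\[
\Theta(x)=\frac{x}{1-e^{-2\pi x}},\qquad \hat cf=\Theta(\sH)f^\flat,\qquad \hat\lambda(f,f')=\big(f^\flat\big|\Theta(\sH)f'^\flat\big)_\cK=\fq(f,\hat cf').
\]
The function $\Theta$ is positive, $\Theta(x)-\Theta(-x)=x$, and complex conjugation changes the sign of $\sH$. Hence $\hat\lambda$ satisfies \eqref{CCR} and defines a quasifree state $\hat\omega$.

The identity $\Theta(-x)=e^{-2\pi x}\Theta(x)$ is the KMS condition, at inverse temperature $2\pi$, for the dynamics $W(f)\mapsto W(T_{-s}f)$. Consequently \cite{Kay,BR}, $\hat\omega$ is faithful on its own GNS von Neumann algebra, where its modular group is
\begin{equation}\label{KMS}
W(f)\mapsto W(T_{2\pi t}f).
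\end{equation}
A quasifree KMS state on a stationary globally hyperbolic spacetime is Hadamard \cite{SV}. Thus Theorem~\ref{thm:GOW} applies to $\hat P$ and $\hat c$, over the open set $B$.

\begin{proposition}\label{prop:interior}
The operator $c-\hat c$ has weight $-j-1$ over $B$.
\end{proposition}

\begin{proof}
Let $\tilde\bA(s)$ and $\tilde c(s)$ be the families associated with $\tilde P$ and $\omega$, so that $\tilde c(0)=c$. Put $e(s)=\tilde c(s)-\hat c$, and assume that its degree is finite, since otherwise we are done. The principal symbols agree at $s=0$, so the degree is negative. The identity $e\equiv\hat ce+e\hat c+e^2$ then shows that $e^\sharp$ is off-diagonal. Furthermore,
\[
\partial_se-[A,e]\equiv[\tilde\bA-A,\tilde c\,].
\]
In \eqref{firstorder}, $a$ enters with weight at most $1$ and $b$ with weight $-1$. By \eqref{jets}, the right-hand side has degree at most $-j$. By Lemma~\ref{lem:degree}, $e$ has degree at most $-j-1$.
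\end{proof}

We cannot yet apply Lemma~\ref{lem:psido}, because $\hat c$ is not known to be pseudodifferential up to $S$.

\section{Existence of states with instantaneously geometric modular flow}\label{sec:existence}

\subsection{Euclidean operators and their energies}

Let $\E$ be the closed manifold obtained from $(\RR/2\pi\mathbb Z)_\tau\times\overline B$ by collapsing the circles over $S$. Near $S$ its smooth coordinates are $\zeta=\rho e^{i\tau}$ and $y$. The reflection $\theta:\tau\mapsto-\tau$ exchanges the halves $\E_\pm=\{0<\pm\tau<\pi\}$. It fixes their common boundary $\Gamma$, which contains $\overline B=\{\tau=0\}$. We identify neighbourhoods of $\overline B$ in $\Gamma$ and in $\Sigma$. Since $S$ has codimension two, smooth functions vanishing near $S$ are dense in $H^1(\E)$ and in $H^1(\E_\pm)$. The H\"older and Sobolev inequalities in the $\zeta$-plane give
\begin{equation}\label{hardy}
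\|\rho^{-3/4}v\|_{L^2(\E_\pm)}\leq C\|v\|_{H^1(\E_\pm)}.
\end{equation}

\begin{definition}
A \textbf{Euclidean operator} is an operator $L=-\partial_\mu a_L^{\mu\nu}\partial_\nu+b_L$ on $\E$, with $a_L$ complex symmetric, such that $a_L$ and $\rho b_L$ are bounded, $\theta^*a_L=\bar a_L$, $\theta^*b_L=\bar b_L$, and the forms
\[
\cE^\pm(v,u)=\int_{\E_\pm}\big(a_L(d\bar v,du)+b_L\bar vu\big)
\]
satisfy $\re\cE^\pm(u,u)\geq c\|u\|^2_{H^1(\E_\pm)}$ for some $c>0$.
\end{definition}

The forms are bounded by \eqref{hardy}. Extend $f=(q,p)\in\cH$ by zero to $\Gamma$. By the trace theorem and the Lax-Milgram lemma, there is a unique $u_f=(u_+,u_-)\in H^1(\E_+)\oplus H^1(\E_-)$ such that
\begin{equation}\label{transmission}
(u_+-u_-)|_\Gamma=q,\qquad \cE^+(v,u_+)+\cE^-(v,u_-)=i\int_\Gamma\bar vp\quad\text{for all }v\in H^1(\E).
\end{equation}
The norm of $u_f$ is equivalent to $\|f\|$. Define $\gamma_\pm u_f=(q_\pm,p_\pm)$ by $q_\pm=u_\pm|_\Gamma$ and $\cE^\pm(v,u_\pm)=\pm i\int_\Gamma\bar vp_\pm$. Then $\gamma_+u_f-\gamma_-u_f=f$. For smooth coefficients, $p_\pm=ia_L^{\tau\mu}\partial_\mu u_\pm$ on $B$. The next lemma is the reflection positivity argument of \cite{Ge,GW} in weak form.

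\begin{lemma}\label{lem:RP}
The form $\lambda_L(f,f')=\fq(f,\gamma_+u_{f'})$ satisfies
\[
\lambda_L(f,f)=2\re\cE^+(u_+,u_+),\qquad \lambda_L(f,f)-\fq(f,f)=2\re\cE^-(u_-,u_-).
\]
In particular, $2\lambda_L(f,f)-\fq(f,f)$ is equivalent to $\|f\|^2$.
\end{lemma}

\begin{proof}
By the definition of $p_\pm$, we have $\fq(\gamma_\pm u_f,\gamma_\pm u_f)=\pm2\re\cE^\pm(u_\pm,u_\pm)$. The reflection symmetry gives
\[
i\int_\Gamma\bar q_-p_+=\cE^+(u_-\circ\theta,u_+)=\overline{\cE^-(u_+\circ\theta,u_-)}=i\int_\Gamma\bar p_-q_+ .
\]
So $\fq(\gamma_-u_f,\gamma_+u_f)=0$. Now insert $f=\gamma_+u_f-\gamma_-u_f$.
\end{proof}

If $L$ has smooth coefficients, it is an invertible elliptic operator, and $f\mapsto\gamma_+u_f$ is the restriction to $\cH$ of its Calder\'on projector. This is an idempotent classical pseudodifferential matrix of weight $0$ on the whole of $\Gamma$; see \cite{Se} and \cite[Section 20.1]{Ho}.

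\subsection{Wick rotation along a bent contour}

Let $\cC^m=\rho^mC^\infty((\RR/2\pi\mathbb Z)\times\overline B)$, and let $\cC^{m,l}$ consist of the elements which vanish to order $l$ at $\tau=0$. The latter are bounded by $C\rho^m|\tau|^l$ for $|\tau|\leq\pi$. For tensor densities on $\E$, these classes refer to components in smooth frames. Near $S$ one may equally use the frame $(\rho^{-1}\partial_\tau,\partial_\rho,\partial_y)$ and the density $\rho\,d\tau\,d\rho\,dy$. Smooth vector fields on $\E$ map $\cC^{m,l}$ to $\cC^{m-1,l-1}$.

The usual contour $s=-i\tau$ does not give enough regularity at $S$ when $F\neq0$ in \eqref{slice}. We use instead
\[
s(\tau,x)=-i\tau+\kappa(\tau,x),\qquad \kappa=\chi(\rho/\eps)\big(F(\rho\cos\tau,y)-F(\rho,y)\big),
\]
where $\chi\in C_c^\infty(\RR)$ is real and equals $1$ near $0$, and $\eps$ is small. Put
\[
D_s=\frac1{\partial_\tau s}\,\partial_\tau,\qquad D_I=\partial_I-\frac{\partial_Is}{\partial_\tau s}\,\partial_\tau,\qquad \mathcal J=i\,\partial_\tau s .
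\]
Let $\hat L$ have the coefficients $\hat a_\E=\mathcal J\,\hat a^{\mu\nu}D_\mu\otimes D_\nu$ and $\hat b_\E=\mathcal J\,\hat b$. The fields $D_\mu$ are divergence free for the density $\mathcal J$. Hence, if $\phi$ is holomorphic in $s$ and $\hat P\phi=0$, then $u(\tau,x)=\phi(s(\tau,x),x)$ solves $\hat Lu=0$.

\begin{proposition}\label{prop:wick}
For small $\eps$, the following facts are true.
\begin{itemize}
\item[(1)] $\hat a_\E\in C^\infty(\E)+\cC^k$ and $\hat b_\E\in C^\infty(\E)+\cC^{k-2}$.
\item[(2)] $\hat L$ is a Euclidean operator.
\item[(3)] $\lambda_{\hat L}=\hat\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Only a neighbourhood of $S$ matters. Define $\Psi(s,\rho,y)$ by $x_\pm=\rho e^{\pm(s+F(\rho,y))}$, so that $\Psi_*\partial_s=X_0$. By Lemma~\ref{lem:normal}, $\Psi^*a_0$ and $\Psi^*b_0$ do not depend on $s$. This persists for complex $s$, since $a_0$ and $b_0$ are polynomials in $x_\pm$.

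Along $B$, the frames $(\rho^{-1}X,\partial_\rho,\partial_y)$ and $(\rho^{-1}X_0,\partial_\rho,\partial_y)$ extend to smooth frames up to $S$, and they differ by $\rho^kC^\infty(\overline B)$. Also $a-a_0=O(r^k)$, $b-b_0=O(r^{k-2})$ and $Xw=O(r^k)$. Take components in the frame $(\rho^{-1}\partial_s,\partial_\rho,\partial_y)$. Then \eqref{frozen} gives
\[
\hat a-\Psi^*a_0\in\rho^kC^\infty(\overline B),\qquad \hat b-\Psi^*b_0\in\rho^{k-2}C^\infty(\overline B).
\]
These remainders contribute elements of $\cC^k$ and $\cC^{k-2}$. For small $\rho$, the contour followed by $\Psi$ is the map
\[
x_+=\bar\zeta\,e^{F(\re\zeta,y)},\qquad x_-=\zeta\,e^{-F(\re\zeta,y)} .
\]
It is smooth on $\E$, with invertible complex Jacobian at $S$. By the chain rule, $a_0$ and $b_0$ contribute their pullbacks under this map, up to a constant factor, and these are smooth.

(2) The bounds follow from (1), as $k\geq1$. The reflection symmetry follows from $s(-\tau,x)=\overline{s(\tau,x)}$. If $\kappa=0$, the mixed components $i\hat a^{sI}$ are imaginary, and
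\[
\re\hat\cE^\pm(u,u)=\int_{\E_\pm}\big(-\hat a^{ss}|\partial_\tau u|^2+\hat a^{IJ}\partial_I\bar u\,\partial_Ju+\hat b|u|^2\big).
\]
This is coercive by \eqref{coercive} and density. In general $|\partial_\tau\kappa|+\rho|d_x\kappa|\leq C\eps$. By \eqref{hardy}, the forms change by $O(\eps)$ in norm, so they remain coercive.

(3) For $f\in\cD_\CC$ and $-2\pi\leq\im s\leq0$, put $G(s)=e^{-is\sH}\Theta(\sH)f^\flat$. This $\cK$-valued function is smooth on the closed strip and holomorphic inside. It satisfies
\[
\partial_sG=AG,\qquad G(0)=\hat cf,\qquad G(0)-G(-2\pi i)=f .
\]
Its first component $\phi$ solves $\hat P\phi=0$, and is smooth in $x\in B$ because $\hat a^{IJ}$ is elliptic. Put $u(\tau,x)=\phi(s(\tau,x),x)$ for $0\leq\tau\leq2\pi$. Then $\hat Lu=0$ off $\overline B$. Since $\kappa$ and $d\kappa$ vanish at $\tau=0$, the Cauchy data of $u$ on the two sides of $B$ are $G(0)$ and $G(-2\pi i)$.

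We check that $u$ has finite energy. Let $e[\phi]=\rho^{-1}|\partial_s\phi|^2+\rho|d_x\phi|^2+\rho|\phi|^2$. As $|\kappa|\leq1$, the one-dimensional Sobolev inequality gives
\[
e[\phi]\big(s(\tau,x),x\big)\leq C\int_{-1}^1\big(e[\phi]+e[\partial_s\phi]\big)(s'-i\tau,x)\,ds' .
\]
The integral of the right-hand side over $\tau$ and $x$ is finite, because $G$ and $\partial_sG$ are bounded in $\cK$. Thus $u\in H^1(\E_\pm)$. Green's formula gives \eqref{transmission} for $v$ vanishing near $S$, and density gives it for all $v$. So $u=u_f$ and $\lambda_{\hat L}(f,f)=\fq(f,\hat cf)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $j'=\max(j+1,2)$. There is a Euclidean operator $L'$ with smooth coefficients $a',b'$ such that
\[
\hat a_\E-a'\in\cC^{k,j+1},\qquad \hat b_\E-b'\in\cC^{k-2,j'-2}.
\]
\end{lemma}

\begin{proof}
Let $z$ be the normal coordinate of a collar of $\Gamma$, and let $e\in\cC^k$ be the non-smooth part of $\hat a_\E$. For $l\leq j\leq k$, the restriction $e_l=\partial_z^le|_B$ lies in $\rho^{k-l}C^\infty(\overline B)$, so it extends smoothly to $\Gamma$. The sum $\sum_{l\leq j}z^le_l/l!$, cut off to the collar, is smooth. It vanishes to order $k$ on $S$, so it belongs to $\cC^k$. Adding it to the smooth part of $\hat a_\E$ gives $a'$. The same procedure, with $l\leq j-2$, gives $b'$. Averaging with $\theta^*\bar a'$ and $\theta^*\bar b'$ restores the reflection symmetry.

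We are free to modify $a'$ and $b'$ outside any neighbourhood of $\overline B$. Since $a'=\hat a_\E$ on $\overline B$, its real part is positive definite near $\overline B$. Interpolating with a $\theta$-invariant Riemannian tensor makes it positive definite everywhere. Then we interpolate $b'$ with a fixed positive invariant density outside a neighbourhood $O$ of $\overline B$. We get
\[
\re\cE'^\pm(u,u)\geq c\|u\|_{H^1(\E_\pm)}^2-C\|u\|^2_{L^2(O\cap\E_\pm)},
\]
with constants independent of $O$. By the H\"older and Sobolev inequalities, the last term is absorbed when $O$ has small volume.
\end{proof}

\subsection{The Euclidean M\o ller operator}

Let $\hat u_f$ and $u'_f$ solve \eqref{transmission} for $\hat L$ and $L'$. Define
\[
Z_\pm f=(\hat\cE^\pm-\cE'^\pm)(\,\cdot\,,u'_f),
\]
an element of the antidual of $H^1(\E_\pm)$. The difference $\hat u_f-u'_f$ has no jump across $\Gamma$. Subtracting the two equations gives
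\begin{equation}\label{moller}
\hat u_f=u'_f-\hat L^{-1}(Z_+f+Z_-f).
\end{equation}
In other words, the map $u'_f\mapsto\hat u_f$ is $1-\hat L^{-1}(\hat L-L')$. This is the formula for the M\o ller operator in \cite{MMV}, with an elliptic inverse in place of the causal Green operator. The estimate below uses the square integrability of $\hat a_\E-a'$ against the weight $\mathrm{dist}(\cdot,\overline B)^{-d}$, a condition analogous to the one which defines the Weil-Petersson class \cite{TT}.

\begin{proposition}\label{prop:HS}
The maps $Z_\pm$ are Hilbert-Schmidt on $\cH$, and $\hat\lambda\sim\lambda_{L'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise bounds.} Write $u=u'_f$. The distance $\fd$ from $\overline B$ in $\E$ is comparable to $\rho|\tau|$, for $|\tau|\leq\pi$. On $\E\setminus\overline B$, the function $u$ solves an elliptic equation whose coefficients are smooth on $\E$. We apply interior estimates on balls of radius $\fd/2$. For the gradient we apply them to $u$ minus its mean value, and use the Poincar\'e inequality. For $u$ itself we use the embedding $H^1(\E_\pm)\subset L^{m}(\E_\pm)$, where $d/m=d/2-7/8$. The result is
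\begin{equation}\label{pointwise}
|du|\leq C\,\fd^{-d/2}\|f\|,\qquad |u|\leq C\,\fd^{7/8-d/2}\|f\| .
\end{equation}

\emph{Step 2: the potential.} Let $l\geq2$ and $\varphi\in C^\infty(\overline B)$. Near $\tau=0$,
\[
\partial_\mu\big(a'^{\mu\nu}\partial_\nu(\tau^l\rho^k\varphi)\big)=l(l-1)\,\tau^{l-2}\rho^{k-2}\varphi\;a'(\rho\,d\tau,\rho\,d\tau)|_{\tau=0}\quad\text{modulo }\cC^{k-2,l-1}.
\]
The last factor is smooth and nowhere zero on $\overline B$. Solving for finitely many Taylor coefficients in $\tau$, we obtain
\[
\hat b_\E-b'=\partial_\mu(a'^{\mu\nu}\partial_\nu\eta)+e,\qquad \eta\in\cC^{k,j'},\quad e\in\cC^{k-2,d},
\]
with $\eta$ supported in $|\tau|<1$. Both $\eta$ and $d\eta$ vanish on $\Gamma\setminus S$. Let $v$ be smooth and vanish near $S$. We integrate by parts once and use $\cE'^\pm(\bar\eta v,u)=0$. This gives
\begin{equation}\label{Zformula}
(Z_\pm f)(v)=\int_{\E_\pm}\Big((\hat a_\E-a')(d\bar v,du)+a'(d\bar v,\eta\,du-u\,d\eta)+b'\eta\,\bar vu+e\,\bar vu\Big).
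\end{equation}

\emph{Step 3: the Hilbert-Schmidt bound.} By \eqref{Zformula}, \eqref{hardy} and density, $\|Z_\pm f\|$ is controlled by the $L^2$ norms of
\[
(\hat a_\E-a')du,\qquad \eta\,du,\qquad u\,d\eta,\qquad \eta u,\qquad \rho^{3/4}eu .
\]
By Lemma~\ref{lem:smooth} and \eqref{pointwise}, each of them is bounded pointwise by
\[
C\,\rho^{\,k-d/2-3/8}\,|\tau|^{\,j+1-d/2-1/8}\,\|f\|\;\leq\;C'\rho^{-7/8}|\tau|^{-1/8}\,\|f\| ,
\]
where we used \eqref{ineq}. The function $\rho^{-7/8}|\tau|^{-1/8}$ is square integrable for $\rho\,d\rho\,d\tau\,dy$. A linear map $f\mapsto G_f\in L^2$ with $|G_f(x)|\leq\varphi(x)\|f\|$ and $\varphi\in L^2$ is Hilbert-Schmidt, since $\sum_m|G_{f_m}(x)|^2\leq C\varphi(x)^2$ for an orthonormal basis $(f_m)$. Hence $Z_\pm$ are Hilbert-Schmidt.

\emph{Step 4: the covariances.} By \eqref{moller}, the map $f\mapsto r_f=\hat u_f-u'_f\in H^1(\E)$ is Hilbert-Schmidt. Lemma~\ref{lem:RP} and Proposition~\ref{prop:wick} give
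\[
\tfrac12(\hat\lambda-\lambda_{L'})(f,f)=\re\Big((Z_+f)(u'_f)+\hat\cE^+(u'_f,r_f)+\overline{\hat\cE^+(r_f,u'_f)}\Big)+\re\hat\cE^+(r_f,r_f).
\]
The last form is of trace class. Each of the other three terms pairs $u'_f|_{\E_+}$ boundedly with a Hilbert-Schmidt function of $f$. Moreover $\|u'_f\|^2_{H^1(\E_+)}\leq C\lambda_{L'}(f,f)$ by Lemma~\ref{lem:RP}. So Lemma~\ref{lem:sqrt} applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:existence}
Let $H$ be boost-like, stable and almost stationary. Then $\hat\omega$ extends to a faithful normal state on $\fM(B)$, whose instantaneous modular Hamiltonian is $2\pi H$.
\end{theorem}

\begin{proof}
Let $c'$ be the Calder\'on projector of $L'$. By Proposition~\ref{prop:HS}, the form $\fq(\cdot,(\hat c-c')\,\cdot)$ is Hilbert-Schmidt. Both $\hat c$ and $c'$ are classical over $B$, so $\hat c-c'$ has weight less than $-n/2$ there. By \eqref{ineq}, it has weight $-j-1$. By Proposition~\ref{prop:interior}, the same holds for $c'-c$.

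Now $c'$ is pseudodifferential on a full neighbourhood of $\overline B$. Lemma~\ref{lem:psido} and Proposition~\ref{prop:HS} give $\lambda\sim\lambda_{L'}\sim\hat\lambda$. By Lemma~\ref{lem:RP}, $\|f\|^2_{\hat\lambda}=2\hat\lambda(f,f)-\fq(f,f)$ is equivalent to $\|f\|^2$. By Theorem~\ref{thm:AY}, the GNS von Neumann algebra of $\hat\omega$ is isomorphic to $\fM(B)$, through an isomorphism which fixes the Weyl operators. We conclude with \eqref{KMS} and Lemma~\ref{lem:integrate}.
\end{proof}

\begin{remark}
We have $[\hat c,A]\equiv0$. By Proposition~\ref{prop:commutator}, $\hat\omega$ is therefore not Hadamard for $P$, unless the defect of the normal generator vanishes to infinite order on $B$.
\end{remark}

\section{Necessity of the conditions}\label{sec:necessity}

We return to the original variables and to an arbitrary boost-like $H$.

\subsection{Necessity of almost stationarity}

The case $l=0$ of the interior argument below is a version of Helfer's obstruction \cite{He}.

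\begin{theorem}\label{thm:nec}
Suppose that, for every $s$, the map $W(f)\mapsto W(T_sf)$ extends to an automorphism of $\fM(B)$. Then the defect of the normal generator vanishes to order $j$ on $B$ and to order $k$ on $S$. By Lemma~\ref{lem:integrate}, this applies whenever $2\pi H$ is the instantaneous modular Hamiltonian of a weight.
\end{theorem}

\begin{proof}
\emph{Step 1: a cocycle.} By Theorem~\ref{thm:AY}, each $T_s$ is bounded on $\cH$, and
\[
C_s=\lambda(T_s\cdot,T_s\cdot)-\lambda
\]
is Hilbert-Schmidt. We claim that $\|C_s\|_2\to0$ as $s\to0$. The function $s\mapsto\|T_s\|$ is lower semicontinuous and submultiplicative, so it is locally bounded by Baire's theorem. The matrix elements of $C_s$ on $\cD_\CC$ are continuous, so $s\mapsto C_s$ is measurable with values in the separable space of Hilbert-Schmidt forms. By Lusin's theorem, it is uniformly continuous on a compact set of positive measure. By Steinhaus' theorem, every small $s$ is a difference $s_2-s_1$ of two points of that set. The claim follows from $C_s=(C_{s_2}-C_{s_1})(T_{-s_1}\cdot,T_{-s_1}\cdot)$. We also note that
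\begin{equation}\label{duhamel}
C_s(f,f)=\int_0^s\fq\big(T_{s'}f,[c,A]T_{s'}f\big)\,ds',\qquad f\in\cD_\CC .
\end{equation}

\emph{Step 2: the two cases.} Suppose that the conclusion fails. Then $\pi$ has a finite order of vanishing $l$ along $B$. By \eqref{ineq}, one of the following holds.
\begin{itemize}
\item[(I)] $l<j$, so that $2l+2\leq n$, and $\pi_l(x_*)\neq0$ for some $x_*\in B$.
\item[(II)] $l=j=k-1$, so that $n=2l+1$, and $\pi_l(x_*)\neq0$ for some $x_*\in S$. Here $l\geq1$ by \eqref{boost}.
\end{itemize}
In both cases $l+1<n$. Choose a chart around $x_*$, whose first coordinate is $\rho$ in case (II).

\emph{Step 3: rescaled data.} For $f=(q,p)\in C_c^\infty(\RR^n;\CC^2)$, put
\[
f_{x,\eps}(x+\eps y)=\big(\eps^{(1-n)/2}q(y),\ \eps^{-(1+n)/2}p(y)\big).
\]
By Proposition~\ref{prop:commutator}, $[c,A]$ agrees, as a form on data supported in $B$, with a matrix of weight $-l$ defined near $\overline B$. Let $R_*\neq0$ be the Fourier multiplier given by its principal symbol at $x_*$. Then, as $(x,\eps)\to(x_*,0)$,
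\begin{equation}\label{scaling}
\fq\big(f_{x,\eps},[c,A]f_{x,\eps}\big)=\eps^l\big(\fq(f,R_*f)+o(1)\big),
\end{equation}
uniformly for $f$ in bounded sets of test functions, as long as $f_{x,\eps}$ is supported in $B$. Indeed, each entry has a symbol $e$ of order $m\geq-l-1>-n$. The rescaled symbol $\eps^me(x+\eps y,\xi/\eps)$ is bounded by $C(1+|\xi|^m)$ and tends to the principal symbol at $x_*$. So dominated convergence applies.

By polarization, there is an $f=(q,\partial_1q')$ with $q,q'\in C_c^\infty(\RR^n)$ and $\fq(f,R_*f)\neq0$. By homogeneity and translation invariance, we may take $q$ and $q'$ supported in the cube $I=(1,2)^n$. Let $(x_m,\eps_m)$ be a family for which the cubes $x_m+\eps_mI$ are disjoint and contained in $B$. We claim that
\begin{equation}\label{bessel}
\sum_m\big|C_s(f_{x_m,\eps_m},f_{x_m,\eps_m})\big|^2\leq C\,\|C_s\|_2^2 ,
\end{equation}
with a constant independent of the family. The map $(z_m)\mapsto\sum z_mq_{x_m,\eps_m}$ is bounded from $\ell^2$ with weights $\eps_m$ to $L^2$, and from $\ell^2$ with weights $\eps_m^{-1}$ to $H^1$. By interpolation it is bounded from $\ell^2$ to $H^{1/2}$. The second components of the data are derivatives of functions of the same type. So $(z_m)\mapsto\sum z_mf_{x_m,\eps_m}$ is bounded from $\ell^2$ to $\cH$, and \eqref{bessel} follows.

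\emph{Step 4: case (I).} In the variable $y$, the flow $T_{\eps s}$ is generated by a Hamiltonian \eqref{H} with coefficients $h$, $N$, $Y$, $\eps w_0$ and $\eps^2U$, evaluated at $x+\eps y$. They are smooth down to $\eps=0$. Hence the rescaled solutions converge in $C_c^\infty$ as $(x,\eps)\to(x_*,0)$, uniformly for bounded $s$. Fix a small $s_0>0$. By \eqref{duhamel} and \eqref{scaling},
\[
|C_{\eps s_0}(f_{x,\eps},f_{x,\eps})|\geq c\,\eps^{l+1}
\]
for all small $\eps$ and all $x$ in a fixed neighbourhood of $x_*$. There are at least $c\,\eps^{-n}$ disjoint cubes of this kind. By \eqref{bessel}, $\|C_{\eps s_0}\|^2_2\geq c'\eps^{2l+2-n}\geq c'>0$. This contradicts Step 1.

\emph{Step 5: case (II).} Now take $x\in S$ and do not rescale $s$. The coefficients become $h$, $N/\eps$, $Y/\eps$, $w_0$ and $\eps U$, evaluated at $x+\eps y$. Since $H$ is boost-like, they are again smooth down to $\eps=0$, where the lapse is $y_1$. The rescaled solutions converge in $C_c^\infty(\{y_1>0\})$. For a small fixed $s_0>0$ we get
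\[
|C_{s_0}(f_{x,\eps},f_{x,\eps})|\geq c\,\eps^l
\]
for all small $\eps$ and all $x\in S$ near $x_*$. For each small dyadic $\eps$ there are at least $c\,\eps^{1-n}$ disjoint cubes, and cubes of different dyadic sizes are disjoint. Each size contributes at least $c'\eps^{2l+1-n}=c'$ to the sum in \eqref{bessel}. Hence $\|C_{s_0}\|_2=\infty$, a contradiction.
\end{proof}

\subsection{Necessity of stability}

The next proof is a quantitative form of the passivity of KMS states \cite{PW}. It does not assume that the state has a two-point function.

\begin{theorem}\label{thm:stab}
If $2\pi H$ is the instantaneous modular Hamiltonian of a faithful normal state $\psi$, then $H$ is stable.
\end{theorem}

\begin{proof}
Let $\Omega$, $\Delta$ and $J$ be the GNS vector and the modular objects of $\psi$. For $f\in\cD$, put $\xi_\pm=W(\pm f)\Omega$. Let $\nu$ be the average of the spectral measures of $\log\Delta$ in $\xi_+$ and $\xi_-$. Since $\Delta^{1/2}\xi_\pm=JW(\mp f)\Omega$, we have $\int e^xd\nu=1$. By Lemma~\ref{lem:integrate},
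\[
\int e^{itx}d\nu(x)=e^{i\sigma(f,T_{2\pi t}f)/2}\,\re\psi\big(W(T_{2\pi t}f-f)\big).
\]
By normality, $f'\mapsto\psi(W(f'))$ is continuous for the norm of $\cH$. So the last factor tends to $1$ as $t\to0$, and $\int\sin(tx)\,d\nu=-2\pi tH(f)+o(t)$. Integrating in $t$ gives
\[
\lim_{t\to0}\int x\,\frac{2(1-\cos tx)}{(tx)^2}\,d\nu(x)=-2\pi H(f).
\]
The fraction lies in $[0,1]$ and tends to $1$. The function $x$ is integrable on $x>0$, and Fatou's lemma then shows that it is integrable on $x<0$. Thus $\int x\,d\nu=-2\pi H(f)$, and
\[
2\pi H(f)=\int(e^x-1-x)\,d\nu\geq\int(e^{x/2}-1)^2d\nu=\tfrac12\sum_\pm\|\Delta^{1/2}\xi_\pm-\xi_\pm\|^2 .
\]
The unit vector $\Delta^{1/2}\xi_\pm$ induces the state $\psi$, while $\xi_\pm$ induces $\psi(W(\mp f)\,\cdot\,W(\pm f))$. Evaluating both on $W(f')$, we find
\[
\big|e^{i\sigma(f,f')}-1\big|^2\,|\psi(W(f'))|^2\leq8\pi H(f).
\]
We have $|\psi(W(f'))|\geq\frac12$ when $\|f'\|$ is small. Replacing $f$ by $\eps f$ and letting $\eps\to0$, we get $\sigma(f,f')^2\leq C\|f'\|^2H(f)$ for all $f,f'\in\cD$. The choice $f'=(0,q)$ gives $\int_Bq^2\leq CH(f)$. On the other hand, $\sup_B|Y|/N<1$ and $|w_0|\leq CN$, so that
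\[
H(f)\geq c\int_B\rho\,(p^2+|dq|^2)-C\int_Bq^2 .
\]
The two inequalities together give stability.
\end{proof}

\section{Comparison with the known geometric modular flows}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{intro3}]
By Theorems~\ref{thm:existence} and~\ref{thm:nec}, any generator can be used to prove existence, and the normal generator can be used to disprove it.

(1) Here $j=0$ and $k=1$. The only condition is $\pi|_S=0$, which holds by \eqref{boost}.

(2) Here $j=k=1$, and the condition is $\pi|_B=0$. By \eqref{gauss} and \eqref{tangential}, this is the stated equation.

(3) Here $j=1$ and $k=2$. We have $\pi|_B=0$ as in (2), so the remaining condition is $\partial_t\pi^{IJ}=0$ on $S$. For the normal generator, \eqref{gauss} gives $\partial_t\vec X=\nabla N$ on $B$ and $\partial_t^2X^t=\Delta_hN+2U$ on $S$. By \eqref{tangential}, the condition reads $\Hess N=(\Delta_hN+2U)h$ on $S$. Taking the trace in three dimensions shows that this is equivalent to $\Hess N=-Uh$.

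(4) Take
\[
X=\tfrac12(1-t^2-|x|^2)\partial_t-t\,x^I\partial_I,\qquad w=-\tfrac{d-2}2\,t .
\]
This is a generator, with $\pi=0$ and $\varpi=2m^2t$. Its defect vanishes to order $3$ on $\overline B$, which suffices for $d\leq7$. By \eqref{gauss}, the normal generator is obtained by adding $-m^2t^3/3+O(t^4)$ to $w$, $m^2t^4/6+O(t^5)$ to $X^t$, and $O(t^5)$ to $\vec X$. By \eqref{tangential}, it has $\pi^{IJ}=-\frac43m^2t^3\delta^{IJ}+O(t^4)$. For $d\geq8$ we have $k\geq4$, so the condition on $S$ fails.
\end{proof}

When the defect is zero, the criterion reduces to stability. This is the case for $m=0$ and $d\geq3$ in (4), in agreement with Hislop and Longo \cite{HL}. In dimension four, (3) can be applied to the \emph{massive} field with the \emph{massless} Hamiltonian of the ball, for which $U=1$ and $\Hess N=-h$. The resulting existence statement agrees with the local normality of the massless vacuum, due to Eckmann and Fr\"ohlich \cite{EF}. By (3), it remains true if the lapse and the metric of the time-symmetric slice are changed arbitrarily in a compact subset of $B$. Statement (1) gives, for massive fields on curved backgrounds, the counterpart of the conformal result of \cite{CCCM}.

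\begin{remark}
For $V=0$ the canonical Hamiltonian is never stable. Indeed, $p=-Yq/N$ gives $2H\leq\int_BN|dq|^2$, and this tends to zero along logarithmic cutoffs of the constant function. By Theorem~\ref{thm:stab}, it is then not the instantaneous modular Hamiltonian of a state.
\end{remark}

\section{Conclusion and future outlook}\label{sec:concl}

Theorems~\ref{intro1} and~\ref{intro2} decide the existence of the conjectured state for every boost-like Hamiltonian of a Klein-Gordon field in a smooth bounded region. When $H$ is stable and almost stationary, the crossed product of $\fM(B)$ by the flow of $H$ is a modular crossed product, as assumed in \cite{JSS}. When $H$ is not almost stationary, its flow does not act on $\fM(B)$ at all. For weights we have proved only necessity.

\begin{question}
Is $2\pi H$ the instantaneous modular Hamiltonian of a faithful normal semifinite weight whenever $H$ is boost-like and almost stationary?
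\end{question}

Our results concern scalar fields. For vector and tensor fields the fibre metric is indefinite, and positivity holds only on constrained Cauchy data. In \cite{MMV} it is recovered from the energy, which is also the source of our estimates.

\begin{question}
Do the orders \eqref{jk} also govern the existence of instantaneously geometric modular flows for the Proca field and for linearized gravity?
\end{question}

\end{document}
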